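\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Cont}{\mathscr C}
\newcommand{\Leb}{\mathrm L}
\newcommand{\kk}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\kkG}{\mathrm{kk}^{\mathrm{ban}}_G}
\newcommand{\Rkk}{\mathcal R\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\RkkG}{\mathcal R\mathrm{kk}^{\mathrm{ban}}_G}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\un}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}[section]
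\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$kk$-Theory for Banach Algebras:\\ The Green-Julg theorem for non-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Paravicini's Green-Julg theorem computes the equivariant groups $\kkG(A,B)$ when $G$ is compact and acts trivially on $A$. We extend it to all second countable locally compact groups that embed coarsely into Hilbert space. No properness is required of the coefficients. The class contains groups with property (T), for which the C$^*$-algebraic analogue is false. The main step is a nilpotence theorem for compact convex $G$-spaces that needs no embedding hypothesis. As an application we obtain Poincar\'e duality for $\ell^1(G)$.

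\medskip
\noindent {\it Mathematics subject classification:} Primary 19K35; Secondary 22D15, 46M18
\end{abstract}

\noindent In \cite{P2}, Paravicini constructs a bivariant K-theory $\kkG$ for Banach algebras with an action of a locally compact group $G$. For compact $G$ he proves the Green-Julg theorem
$$
\kkG(A_\tau,B)\cong\kk(A,\Leb^1(G,B)),
$$
where $A_\tau$ is the Banach algebra $A$ with the trivial action. His version for non-compact groups computes a different theory, namely the theory $\RkkG(X;\cdot,\cdot)$ of algebras fibred over a proper $G$-space $X$. The earlier result \cite{P0} for Lafforgue's theory is of the same kind. Here we compute $\kkG(A_\tau,B)$ itself.

Throughout, $G$ is a second countable locally compact Hausdorff group, and $X$ is a second countable locally compact universal proper $G$-space; such a space always exists \cite{KS}. The symbol $\otimes$ denotes the completed projective tensor product.

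\begin{theorem}[The Green-Julg theorem for non-compact groups]\label{T:GJ}
Suppose that $G$ embeds coarsely into Hilbert space. For Banach algebras $A$ and $G$-Banach algebras $B$ there is a natural isomorphism
$$
\kkG(A_\tau,B)\ \cong\ \Rkk\big(X/G;\ \Cont_0(X/G)\otimes A,\ \Leb^1(G,\Cont_0(X)\otimes B)\big).
$$
If $X/G$ is compact, then
$$
\kkG(A_\tau,B)\ \cong\ \kk\big(A,\ \Leb^1(G,\Cont_0(X)\otimes B)\big).
$$
\end{theorem}

For compact $G$ we can take $X$ to be a point and recover Paravicini's formula. The second isomorphism also applies to almost connected groups, reductive $p$-adic groups, hyperbolic groups, mapping class groups and $\mathrm{SL}_n(\mathbb Z)$. The first applies in addition to all countable linear groups, for example.

\begin{corollary}[Poincar\'e duality]\label{C:PD}
If $G$ is discrete and embeds coarsely into Hilbert space, and $X/G$ is compact, then
$$
\kk(A\otimes\ell^1(G),B)\ \cong\ \kk\big(A,\ B\otimes\ell^1(G,\Cont_0(X))\big),
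$$
naturally in the Banach algebras $A$ and $B$.
\end{corollary}

Theorem~\ref{T:GJ} rests on the identity $\gamma=1$ in $\kkG(\C,\C)$. For groups with the Haagerup property this identity already holds in Kasparov's theory, by Higson and Kasparov \cite{HK}. For a group such as $\mathrm{SL}_3(\mathbb R)$, however, $1-\gamma$ is a non-zero element of the kernel of $\KK^G(\C,\C)\to\mathrm{RKK}^G(X;\C,\C)$. So the C$^*$-algebraic Green-Julg map is not injective in this case.

The closest earlier result is due to Lafforgue \cite{L}. For groups acting properly on suitable non-positively curved manifolds or bolic spaces, he connects $\gamma$ to $1$ through Banach representations of arbitrarily small exponential growth. We borrow his idea of putting slowly varying weights on an equivariant complex. Our identity holds in the theory with isometric actions, and the following theorem takes the place of the curvature assumptions.

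\begin{theorem}\label{T:convex}
Let $G$ be any second countable locally compact group, acting continuously and affinely on a non-empty metrisable compact convex set $Y$. Let $u\colon\C\to\Cont(Y)$ be the unit. If $\alpha\in\kkG(\C,\C)$ satisfies $u\circ\alpha=0$, then $\alpha^2=0$.
\end{theorem}

Section~\ref{S:prelim} contains two general lemmas on $\kkG$. In Section~\ref{S:Koszul} we construct a weighted Koszul complex, and in Section~\ref{S:convex} we use it to prove Theorem~\ref{T:convex}. Section~\ref{S:GJ} deduces Theorem~\ref{T:GJ} with the help of a theorem of Tu \cite{Tu}; convex spaces enter there as in the work of Higson \cite{H} and Skandalis, Tu and Yu \cite{STY}. One would like to have Theorem~\ref{T:GJ} for every group. We do not prove this; see Remark~\ref{R:open}.

\section{Preliminaries}\label{S:prelim}

\subsection{Formal properties of $\kkG$}

Actions on $G$-Banach spaces and $G$-Banach algebras are isometric and strongly continuous. The category $\kkG$ is triangulated, homotopy invariant and Morita invariant. An equivariant extension with a continuous linear split, equivariant or not, gives long exact sequences in both variables \cite[Section 2.1]{P2}. In particular, the class of a sum of two orthogonal homomorphisms is the sum of their classes.

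The \emph{universal property} \cite[Theorem 2.7]{P2} says that a functor to an additive category factors uniquely through $\kkG$ if it is homotopy invariant, Morita invariant and half-exact for semi-split extensions. It also says that natural transformations between such functors remain natural for $\kkG$-morphisms. The same holds for $\RkkG(X;\cdot,\cdot)$ \cite[Section 5.1]{P2}.

Thus $\cdot\otimes B$ and $\Cont_0(X,\cdot)$ are functors on $\kkG$. Applying the statement on natural transformations twice gives $(x\otimes1)(1\otimes y)=(1\otimes y)(x\otimes1)$ for all morphisms $x,y$. For $\alpha\in\kkG(\C,\C)$ we put $\alpha_B:=\alpha\otimes1_B$ and obtain
\begin{equation}\label{E:central}
x\circ\alpha_A=\alpha_B\circ x\qquad\text{for all }x\in\kkG(A,B).
\end{equation}

Let $I$ be a $G$-Banach algebra that is continuously embedded as a dense ideal in a $G$-Banach algebra $A$. Then $I\to A$ is invertible in $\kkG$. Indeed, $(I,I)$ is a Morita equivalence between $I$ and $A$ which maps concurrently to $(A,A)$, so \cite[Lemma 1.2]{P2} applies. See \cite{P1} for Morita equivalences of possibly degenerate algebras.

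Finally, $\kkG$ is homotopy invariant, stable and split exact on separable $G$-C$^*$-algebras. By \cite{Th} there is therefore an additive functor $\KK^G\to\kkG$ that preserves the classes of $*$-homomorphisms.

\subsection{Smooth subalgebras}

The next lemma is modelled on invariance theorems of Puschnigg \cite{Pu} and Meyer \cite{Me} for local cyclic homology.

\begin{lemma}\label{L:smooth}
Let $\iota\colon A'\to A$ be a contractive equivariant homomorphism of $G$-Banach algebras. Assume:
\begin{enumerate}
\item[(a)] for every $t\geq1$, the finite products of elements of $\{a\in A':\norm{\iota a}\leq\frac12,\ \norm a\leq t\}$ form a bounded subset $S_t$ of $A'$;
\item[(b)] there are bounded linear maps $R_n\colon A\to A'$ with $\iota R_na\to a$ for all $a\in A$.
\end{enumerate}
Then $\iota$ is invertible in $\kkG$.
\end{lemma}

\begin{proof}
The closed absolutely convex hull of $S_t$ is the unit ball of an equivalent, invariant, submultiplicative norm $\norm\cdot_t$ on $A'$. These norms decrease with $t$, and
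\begin{equation}\label{E:gauge}
\norm{\iota a}\leq\norm a_t\leq\max\{2\norm{\iota a},\ \norm a/t\}.
\end{equation}
Let $T$ be the completion of the eventually constant continuous functions $f\colon[1,\infty[\to A'$ for the norm $\sup_t\norm{f(t)}_t$. The contractive homomorphisms $f\mapsto f(\min\{\cdot,s\})$, $s\in[1,\infty]$, show that the inclusion of the constants $A'\to T$ is a homotopy equivalence. So it suffices to show that $q\colon T\to A$, $f\mapsto\lim_t\iota f(t)$, is invertible.

The map $q$ has a continuous linear split. Indeed, after prefixing zeros and repeating terms we may assume $\norm{R_n}\leq\sqrt n$. Interpolate linearly to get maps $R_t$. By \eqref{E:gauge}, $\sup_{t\geq s}\norm{R_ta-R_sa}_t\to0$ as $s\to\infty$, so $t\mapsto R_ta$ lies in $T$. It depends boundedly on $a$ by \eqref{E:gauge} and the uniform boundedness principle.

Again by \eqref{E:gauge}, the kernel $J$ of $q$ is the closure of $\Cont_c([1,\infty[,A')$. Choose a continuous function $c\geq1$ with $\norm\cdot_1\leq c(t)\norm\cdot_t$. The completion of $\Cont_c([1,\infty[,A')$ for the norm $\sup_tc(t)\norm{f(t)}_t$ is a dense ideal both in $J$ and in the contractible algebra $\Cont_0([1,\infty[,A')$. Hence $J\cong0$.
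\end{proof}

\subsection{An index class for contractible complexes}\label{SS:index}

Let $\bE$ be a $\mathbb Z/2$-graded $G$-Banach space with odd equivariant operators $d,h$ such that
\begin{equation}\label{E:complex}
d^2=h^2=0,\qquad dh+hd=1.
\end{equation}
Together with the space $\bE^<$ of functionals on which $G$ acts norm continuously, $\bE$ is a $G$-Banach $\C$-pair. We call an operator \emph{compact} if it is compact for this pair, i.e., if it lies in the closed span of the operators $\zeta\mapsto\eta(\zeta)\xi$ with $\xi\in\bE$ and $\eta\in\bE^<$.

Let $\mL$ be the algebra of even operators $T$ for which $g\mapsto gTg^{-1}$ is norm continuous, and let $\mK\subseteq\mL$ be the ideal of compact ones. The even and odd parts of $\bE$ give two Morita morphisms from $\mK$ to $\C$. Call their difference $\str\in\kkG(\mK,\C)$. Put
$$
\mB:=\{T\in\mL:[d,T]\text{ is compact}\},\qquad\mB_0:=\{T\in\mL:[d,T]=0\}.
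$$
Note that nothing is required of $[h,T]$.

\begin{lemma}\label{L:index}
There is a class $\chi\in\kkG(\mB,\C)$ that restricts to $\str$ on $\mK$ and to $0$ on $\mB_0$.
\end{lemma}

\begin{proof}
We first show that $\str$ vanishes on $\mK_0:=\mK\cap\mB_0$. Every $T\in\mK_0$ is triangular for the decomposition $\bE=dh\bE\oplus hd\bE$. Scaling the off-diagonal entry gives an equivariant homotopy from the inclusion $\mK_0\to\mK$ to its diagonal part. The diagonal part commutes with the odd equivariant involution $d+h$, so its even and odd components define the same Morita morphism.

Let $\widetilde\mB:=\{(T,T_0)\in\mB\oplus\mB_0:T-T_0\in\mK\}$. The projection to $\mB_0$ has kernel $\mK\oplus0$ and is split by the diagonal. So there is a class $\tilde\chi\in\kkG(\widetilde\mB,\C)$ that is $\str$ on $\mK\oplus0$ and $0$ on the diagonal.

The projection to $\mB$ has kernel $0\oplus\mK_0$. It has the linear split $T\mapsto(T,dhT+hTd)$, because $T-dhT-hTd=h[d,T]$. Since $(T,T)=(T,0)+(0,T)$ is an orthogonal sum, $\tilde\chi$ restricts to $-\str|_{\mK_0}=0$ on this kernel. By exactness, $\tilde\chi$ comes from a class $\chi$ on $\mB$, and this class has the required restrictions.
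\end{proof}

\section{A weighted Koszul complex}\label{S:Koszul}

Let $Y$ be as in Theorem~\ref{T:convex}. Let $\Aff(Y)\subseteq\Cont(Y)$ be the space of affine functions and $\Pol(Y)$ the dense subalgebra that it generates. An operator on a Banach space is \emph{approximable} if it is a norm limit of operators of finite rank.

\begin{proposition}\label{P:Koszul}
There is a graded Banach space $E=\bigoplus_{k\geq0}E^k$ with $E^0=\C$, carrying bounded operators $d,h$ of degrees $1,-1$ that satisfy \eqref{E:complex}, and the following degree-preserving representations.
\begin{enumerate}
\item A strongly continuous representation $\pi$ of $G$ that commutes with $d$ and is trivial on $E^0$. It satisfies $\norm{\pi(g)}\leq(2+\dist(e,g))^\nu$ for some $\nu\geq1$ and some proper left-invariant metric defining the topology of $G$.
\item Continuous representations $\rho_0,\rho_1$ of a $G$-Banach algebra completion $\mathcal A$ of $\Pol(Y)$, where $\mathcal A\to\Cont(Y)$ is invertible in $\kkG$. They vanish on $E^0$ and are unital on $E^k$ for $k\geq1$.
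\end{enumerate}
For $f,f'\in\mathcal A$ we have $\pi(g)\rho_0(f)\pi(g)^{-1}=\rho_0(gf)$, and the operators
\begin{equation}\label{E:three}
[d,\rho_1(f)],\qquad[\rho_0(f'),\rho_1(f)],\qquad\pi(g)\rho_1(f)\pi(g)^{-1}-\rho_1(gf)
\end{equation}
are approximable. The last one is norm continuous in $g$.
\end{proposition}

The space $E^k$ will be a completion of a space of alternating functions of $k$ points of $G$. The operator $\rho_0(f)$ evaluates $f$ at the barycentre of these points, and $\rho_1(f)$ at a weighted barycentre. One further point moves a barycentre by $O(1/k)$, whereas the contraction $h$ will have norm $O(\sqrt k)$. This is why the operators \eqref{E:three} are small in high degrees. The weights make them approximable in each fixed degree.

\subsection{Weights on functions of one variable}

Put $\norm{y-y'}:=\sup\{|\varphi(y)-\varphi(y')|:\varphi\in\Aff(Y),\ \norm\varphi_\infty\leq1\}$, and let $\Lip(f)$ be the Lipschitz constant of $f\in\Pol(Y)$ for this metric. Averaging an orbit against a probability density in $\Cont_c(G)$ gives a point $y_0\in Y$ for which $x\mapsto xy_0$ is norm continuous.

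By \cite{HP}, the topology of $G$ comes from a proper left-invariant metric with at most exponential volume growth. Multiply it by a large constant and add $\norm{xy_0-x'y_0}$. For the resulting metric $\dist$, the map $x\mapsto xy_0$ is $1$-Lipschitz and $\int_Ge^{-|x|}\,\mathrm dx<\infty$, where $|x|:=\dist(e,x)$.

Let $\mM$ be the set of probability densities $m$ on $G$ with $m(x)\leq e^{\dist(x,x')}m(x')$ for all $x,x'$. It is convex and invariant under left translations, and it contains a multiple $m_*$ of $e^{-|x|}$. For an operator $T$ on functions put
$$
\un T:=\sup_{m\in\mM}\norm T_{\Leb^2(m)\to\Leb^2(m)},\qquad T^g:=\lambda_gT\lambda_g^{-1},
$$
where $\lambda_g$ is left translation. Then $\un{T^g}=\un T$. Constants called $C$ are independent of all variables. Constants called $C_g$ depend only on $g$ and are bounded on compact sets.

Choose locally finite Borel partitions $\mP_1,\mP_2,\dots$ of $G$, each refining the previous one, such that the cells of $\mP_j$ have diameter at most $2^{-j}$. Choose an increasing exhaustion of $G$ by finite unions $K_j$ of cells of $\mP_1$, where $K_1$ has positive measure. Let $\Pi_j$ be the finite rank projection that averages a function over the cells of $\mP_j$ in $K_j$ and sets it to zero outside $K_j$. Then $\Pi_j\to1$ strongly. After passing to a subsequence we have
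\begin{equation}\label{E:sub}
\un{(1-\Pi_{j+1})\Pi_j^g}+\un{\Pi_j^g(1-\Pi_{j+1})}\leq2^{-j}\qquad\text{for }|g|\leq j.
\end{equation}
Indeed, for fixed $j$ these $\Pi_j^g$ form a norm compact set of finite rank operators on $\Leb^2(G)$. The products in \eqref{E:sub} act inside a fixed bounded set, on which each $m\in\mM$ is constant up to a fixed factor.

Mark a point in every cell. For a function $v$ on $G$, let $v_j$ be constant on each cell of $\mP_j$ and agree with $v$ at the marked points. Multiplication by $v_j$ commutes with $\Pi_i$ for $i\geq j$. So these $\Pi_i$ are orthogonal projections in $\Leb^2(m_j)$, and $|\log(m_j/m)|\leq2^{-j}$. Put $Q_j:=\Pi_j-\Pi_{j-1}$, where $\Pi_0=0$. From \eqref{E:sub}, applied to $g$ and $g^{-1}$, we get
\begin{equation}\label{E:band}
\un{Q_iQ_j^g}\leq C\,2^{-\max\{i,j\}}\qquad\text{if }|i-j|\geq2\text{ and }\max\{i,j\}\geq|g|+2.
\end{equation}
For $k\geq1$ define
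$$
N:=\sum_jjQ_j,\qquad\ell_k(j):=\log\max\{j,k\},\qquad w_k:=1+\ell_k(N)/k.
$$
Let $H_{m,k}$ be the Hilbert space completion of $\Leb^2(m)$ for the norm $\norm{w_k^{-1}\xi}_{\Leb^2(m)}$. The supremum over $m$ of the norms of $T$ on $H_{m,k}$ is $\un T_k:=\un{w_k^{-1}Tw_k}$. As commuting self-adjoint operators on $\Leb^2(m_k)$, the weights satisfy
\begin{equation}\label{E:next}
1\leq(k+1)w_{k+1}-kw_k\leq2,\qquad\tfrac k{k+1}\leq w_{k+1}w_k^{-1}\leq\tfrac{k+2}{k+1}.
\end{equation}

\begin{lemma}\label{L:weights}
We have $\un{w_k^g-w_k}\leq C\log(2+|g|)/k$ and $\un{w_k^g-w_k}_k\leq C_g/k$.
\end{lemma}

\begin{proof}
Consider an operator $\sum_{i,j}c_{ij}Q_iQ_j^g$. Each of the families $(Q_i)$ and $(Q_j^g)$ is orthogonal for an inner product uniformly equivalent to that of $\Leb^2(m)$. So the terms with $|i-j|\leq1$ contribute at most $C\sup_{|i-j|\leq1}|c_{ij}|$ to its norm. We estimate the other terms one by one.

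Let $r:=\lceil|g|\rceil+2$ and $\ell:=\ell_{\max\{k,r\}}$. Then $|\ell_k-\ell|\leq\log r$. The operator $\ell(N)^g-\ell(N)$ has the coefficients $c_{ij}=\ell(j)-\ell(i)$. They vanish for $i,j\leq r$ and satisfy $|c_{ij}|\leq|i-j|$. By \eqref{E:band} this operator has norm at most $C$. This proves the first estimate.

The operator $kw_k^{-1}(w_k^g-w_k)w_k^g$ has the coefficients
$$
(\ell_k(j)-\ell_k(i))\,\frac{k+\ell_k(j)}{k+\ell_k(i)}.
$$
They are bounded by $2$ for $|i-j|\leq1$ and by $\max\{i,j\}^2$ in general, so its norm is at most $C_g$. The first estimate gives $\un{(w_k^g)^{-1}w_k}\leq C_g$, and the second estimate follows.
\end{proof}

In particular, $\lambda_g$ maps $H_{m,k}$ to $H_{\lambda_gm,k}$ with norm at most
\begin{equation}\label{E:lambda}
\un{w_k^{-1}w_k^g}\leq1+C\log(2+|g|)/k.
\end{equation}

For $\varphi\in\Aff(Y)$ we also write $\varphi$ for the function $x\mapsto\varphi(xy_0)$ and for multiplication by it. Its Lipschitz constant on $G$ is at most $\norm\varphi_\infty$. Put
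$$
\varphi^{(k)}:=\varphi_k\Pi_k+\sum_{j>k}\varphi_{j-1}Q_j,\qquad a_k(\varphi):=w_k\varphi^{(k)}.
$$
For fixed $k$, the operators $\varphi^{(k)}$ commute with each other and with $w_k$. Moreover, $\un{\varphi^{(k)}}\leq C\norm\varphi_\infty$ and $a_k(1)=w_k$.

\begin{lemma}\label{L:one}
For $\varphi,\psi$ in the unit ball of $\Aff(Y)$ we have
$$
\un{(k+1)a_{k+1}(\varphi)-ka_k(\varphi)}_k\leq C,\qquad\un{[\psi,a_k(\varphi)]}_k\leq C,\qquad\un{a_k(\varphi)^g-a_k(g\varphi)}_k\leq C_g/k.
$$
\end{lemma}

\begin{proof}
The difference $R:=\varphi-\varphi^{(k)}=(\varphi-\varphi_k)\Pi_k+\sum_{j>k}(\varphi-\varphi_{j-1})Q_j$ satisfies
$$
\un{Rw_k^2}\leq C\sum_{j\geq k}j^22^{-j}\leq C/k.
$$
Hence $\un R_k$, $\un{Rw_k}_k$ and $\un{w_kR}_k$ are at most $C/k$. In particular, $\un\varphi_k\leq C$ and $\un{a_k(\varphi)-\varphi w_k}_k\leq C/k$. The first estimate now follows from \eqref{E:next}. The second follows from $[\psi,a_k(\varphi)]=[\psi-\psi^{(k)},a_k(\varphi)]$. The third follows from \eqref{E:lambda}, Lemma~\ref{L:weights} and the identity $(\varphi w_k)^g-(g\varphi)w_k=(g\varphi)(w_k^g-w_k)$.
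\end{proof}

\subsection{Exterior powers}

We normalise exterior powers of Hilbert spaces so that products of orthonormal vectors have norm one. For an operator $T$, let $\dG(T)$ be the sum of the $k$ operators that apply $T$ in one variable. It has norm at most $k\norm T$ on $\Lambda^k$, and $\dG$ preserves commutators.

Let $F^0:=\C$. For $k\geq1$, let $F^k$ be the space of alternating functions on $G^k$ whose norms in $\Lambda^k\Leb^2(m)$, $m\in\mM$, are bounded. We equip it with the weaker norm
$$
\norm\omega:=\sup_{m\in\mM}\norm\omega_m,\qquad\norm\omega_m:=\norm\omega_{\Lambda^kH_{m,k}}.
$$
If we replace $m$ by $m_k$, or $w_k$ by $w_{k\pm1}$, then $\norm\cdot_m$ changes by at most a factor $C$; this follows from $|\log(m_k/m)|\leq2^{-k}$ and \eqref{E:next}. We write $\norm T_{(k)}$ for the norm of an operator $T$ restricted to $F^k$.

Let $d\omega:=1\wedge\omega$. Let $h$ be contraction with the functional $\kappa$ that takes the mean over $K_1$, and put $\pi(g):=\Lambda^k\lambda_g$. Then \eqref{E:complex} holds, and $\pi$ commutes with $d$.

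\begin{lemma}\label{L:dh}
We have $\norm d_{(k)}\leq C$, $\norm h_{(k)}\leq C\sqrt k$ and $\norm{\pi(g)}_{(k)}\leq(2+|g|)^C$.
\end{lemma}

\begin{proof}
The constant function $1$ has norm at most $C$ in every $H_{m,k}$, which gives the first estimate. The third is the $k$-th power of \eqref{E:lambda}.

For the second, let $k\geq1$ and $m\in\mM$, and put $m':=(1-\frac1{2k})m+\frac1{2k}m_*\in\mM$. Since $\kappa=\kappa\Pi_1$, we have $|\kappa(\xi)|\leq2|\kappa(w_k^{-1}\xi)|$. Since $m'\geq m_*/2k$, it follows that $\kappa$ has norm at most $C\sqrt k$ on $H_{m',k}$. As $(1-\frac1{2k})^{-k}\leq2$, we get $\norm{h\omega}_m\leq2\norm{h\omega}_{m'}\leq C\sqrt k\,\norm\omega_{m'}$.
\end{proof}

We now define $\rho_0$ and $\rho_1$ on $\Pol(Y)$. They are zero on $F^0$. For $k\geq1$, let $\rho_0(f)$ be multiplication by
$$
(x_1,\dots,x_k)\mapsto f\Big(\frac1k\sum_ix_iy_0\Big).
$$
Clearly $\pi(g)\rho_0(f)\pi(g)^{-1}=\rho_0(gf)$.

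For fixed $k\geq1$, choose an orthonormal basis of $\Leb^2(G)$ with two kinds of elements: functions in the range of $\Pi_k$ supported in one cell of $\mP_k$, and, for $j>k$, functions in the range of $Q_j$ supported in one cell of $\mP_{j-1}$. This basis is orthogonal in every $\Leb^2(m_k)$. For each element $b$ there are $t_b\geq1$ and $y_b\in Y$ such that $w_kb=t_bb$ and $\varphi^{(k)}b=\varphi(y_b)b$ for all $\varphi\in\Aff(Y)$. Let $Z$ and $\rho_1(f)$ be the diagonal operators that multiply $b_1\wedge\dots\wedge b_k$ by
$$
\sum_it_{b_i}\qquad\text{and}\qquad f\Big(\sum_it_{b_i}y_{b_i}\Big/\sum_it_{b_i}\Big),
$$
respectively. For affine $\varphi$ put $\Phi(\varphi):=\dG(a_k(\varphi))$. Then
$$
\rho_0(\varphi)=\tfrac1k\dG(\varphi),\qquad Z=\Phi(1),\qquad\rho_1(\varphi)Z=\Phi(\varphi).
$$

On $\Lambda^kH_{m,k}$ and on $\Lambda^k\Leb^2(m)$, the norm of a diagonal operator is at most $C$ times the supremum of the moduli of its eigenvalues. We have $Z\geq k$, and the spectral projections $1_{Z\leq r}$ have finite rank. The eigenvalues of $\Lambda^kw_k^{-1}$ tend to zero, so the products $b_1\wedge\dots\wedge b_k$ span a dense subspace of $F^k$. They have compact support, and hence $\pi$ is strongly continuous on $F^k$.

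\begin{lemma}\label{L:rho}
Put $L(f):=\norm f_\infty+\Lip(f)$. Then $\norm{\rho_i(f)}_{(k)}\leq CL(f)$ for $i=0,1$.
\end{lemma}

\begin{proof}
Only $\rho_0$ needs an argument. Let $j\geq k$, and let $v$ be a bounded symmetric function on $G^k$ that is constant on products of cells of $\mP_j$. It commutes with $\Lambda^kw'$, where $w':=1+\ell_j(N)/k$. Since $1\leq w'w_k^{-1}\leq1+(\log j)/k$ on $\Leb^2(m_k)$, multiplication by $v$ has norm at most $Cj\norm v_\infty$.

Now let $v$ be the function that defines $\rho_0(f)$, and let $v_j$ be its approximation using the marked points of $\mP_j$ in each variable. Then $\norm{v-v_j}_\infty\leq2^{-j}\Lip(f)$. Apply the previous bound to each term of $v=v_k+\sum_{j>k}(v_j-v_{j-1})$.
\end{proof}

\begin{lemma}\label{L:main}
Let $k\geq1$, and let $\varphi,\psi$ be in the unit ball of $\Aff(Y)$. Then $\norm{[d,\rho_0(\varphi)]}_{(k)}\leq C/k$. Each operator $T$ in \eqref{E:three}, with $f=\varphi$ and $f'=\psi$, satisfies
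$$
\norm T_{(k)}\leq C/k\qquad\text{and}\qquad\norm{T-T1_{Z\leq r}}_{(k)}\leq C/r\quad(r>0),
$$
where $C$ is replaced by $C_g$ for the third operator.
\end{lemma}

\begin{proof}
The first claim follows from $(k+1)[\rho_0(\varphi),d]\,\omega=\varphi\wedge\omega-d\rho_0(\varphi)\omega$.

For the others it suffices to bound $TZ$ for each norm $\norm\cdot_m$, uniformly in $m$ and $k$. We compute on finite linear combinations of products of basis elements. All terms below make sense because $\Phi(\varphi)$ maps $\Lambda^k\Leb^2(m)$ continuously to $\Lambda^kH_{m,k}$.

Put $S(\varphi):=\Phi(\varphi)d-\frac k{k+1}d\Phi(\varphi)$. Then
$$
S(\varphi)\omega=(a_{k+1}(\varphi)1)\wedge\omega+1\wedge\dG\big(a_{k+1}(\varphi)-\tfrac k{k+1}a_k(\varphi)\big)\omega.
$$
The norm of $a_{k+1}(\varphi)1$ in $H_{m,k+1}$ is $\norm{\varphi^{(k+1)}1}_{\Leb^2(m)}\leq C$. So $S(\varphi)$ is uniformly bounded, by the first estimate of Lemma~\ref{L:one}. The other two estimates bound
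$$
[\rho_0(\psi),\Phi(\varphi)]=\tfrac1k\dG([\psi,a_k(\varphi)])\qquad\text{and}\qquad\Phi(\varphi)^g-\Phi(g\varphi)=\dG\big(a_k(\varphi)^g-a_k(g\varphi)\big),
$$
where the superscript $g$ on an operator in degree $k$ means conjugation by $\pi(g)$. These bounds include the case $\varphi=1$. The claim now follows from the identities
\begin{align*}
\tfrac k{k+1}[\rho_1(\varphi),d]\,Z&=S(\varphi)-\rho_1(\varphi)S(1),\\
[\rho_0(\psi),\rho_1(\varphi)]\,Z&=[\rho_0(\psi),\Phi(\varphi)]-\rho_1(\varphi)[\rho_0(\psi),Z],\\
\big(\rho_1(\varphi)^g-\rho_1(g\varphi)\big)Z&=\Phi(\varphi)^g-\Phi(g\varphi)-\rho_1(\varphi)^g(Z^g-Z).\qedhere
\end{align*}
\end{proof}

\subsection{The graph norm}

\begin{proof}[Proof of Proposition~\ref{P:Koszul}]
Let $E^k$ be the completion of $F^k$ for the norm
$$
|\omega|:=\sqrt{k!}\,\big(\norm\omega+\sqrt{k+1}\,\norm{d\omega}\big),
$$
and let $E$ be the $c_0$-sum of the $E^k$. In each fixed degree this norm is equivalent to $\norm\cdot$. We have $|d\omega|\leq|\omega|$. Lemma~\ref{L:dh} and $dh=1-hd$ give $|h\omega|\leq C|\omega|$. Since $\pi$ commutes with $d$, it has the properties stated in part 1.

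Let $T$ have degree zero, and put $\delta_k(T):=\sqrt{k+1}\,\norm{[d,T]}_{(k)}$. The relations $dT=Td+[d,T]$ and $d[d,T]=-[d,T]d$ give, for $\omega\in F^k$,
\begin{equation}\label{E:graph}
\begin{aligned}
|T\omega|&\leq\big(\norm T_{(k)}+\norm T_{(k+1)}+\delta_k(T)\big)\,|\omega|,\\
|[d,T]\omega|&\leq\big(\delta_k(T)+\delta_{k+1}(T)\big)\,|\omega|.
\end{aligned}
\end{equation}
For affine $\varphi$, Lemma~\ref{L:main} gives
\begin{equation}\label{E:delta}
\delta_k(\rho_i(\varphi))\leq C\norm\varphi_\infty/\sqrt{k+1}\qquad(i=0,1).
\end{equation}

Put $\delta(f):=\sup_{i,g,k}\delta_k(\rho_i(gf))$ for $f\in\Pol(Y)$. By Lemma~\ref{L:rho} and the Leibniz rule,
\begin{equation}\label{E:Leibniz}
\delta(f_1\cdots f_n)\leq C\sum_{j=1}^nL(f_1\cdots f_{j-1})\,\delta(f_j)\,L(f_{j+1}\cdots f_n).
\end{equation}
So $\delta$ is finite, and a large multiple of $L+\delta$ is an invariant submultiplicative norm on $\Pol(Y)$. Let $\mathcal A$ be the completion. On the generating subspace $\Aff(Y)$ this norm is equivalent to the supremum norm, so $G$ acts strongly continuously on $\mathcal A$. By \eqref{E:graph}, $\rho_0$ and $\rho_1$ extend to continuous representations of $\mathcal A$ on $E$.

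We apply Lemma~\ref{L:smooth} to $\mathcal A\to\Cont(Y)$. Suppose that $\norm{f_j}_\infty\leq\frac12$ and $\norm{f_j}_{\mathcal A}\leq t$. Then $L(f_1\cdots f_n)\leq(n+1)t2^{1-n}$, and \eqref{E:Leibniz} gives $\delta(f_1\cdots f_n)\leq Cn^3t^32^{-n}$. This is condition (a). For (b), approximate the identity of $\Cont(Y)$ strongly by maps $f\mapsto\sum_if(y_i)p_i$ built from finite partitions of unity. Then replace the $p_i$ by sufficiently close polynomials. This proves part 2.

Finally, let $T$ be one of the operators \eqref{E:three}, with $f$ and $f'$ affine. By Lemma~\ref{L:main}, \eqref{E:graph} and \eqref{E:delta}, its norm on $E^k$ is $O(k^{-1/2})$. On each $E^k$ with $k\geq1$ it is the norm limit of the finite rank operators $T1_{Z\leq r}$. Hence $T$ is approximable. Both estimates are locally uniform in $g$, and $T1_{Z\leq r}$ is norm continuous in $g$ because $\pi$ is strongly continuous. So $T$ is norm continuous in $g$. These properties pass to polynomials by the Leibniz rule, and to $\mathcal A$ by continuity.
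\end{proof}

\section{Compact convex $G$-spaces}\label{S:convex}

We keep the notation of Proposition~\ref{P:Koszul}. The representation $\pi$ is not isometric, and $h$ is not equivariant. Both problems are removed by a weighted form of the construction in \cite[Section 1.3]{P2}.

Let $M$ be the completion of $\Cont_c(G\times G)$ for the norm
$$
\sup_x\int_G|a(x,y)|\,(1+\dist(x,y))^\nu\,\mathrm dy,
$$
with composition of kernels as product and with the diagonal action of $G$. Let $M_0$ be the same algebra with the exponent $0$. The pair $(\Leb^1(G),\Cont_0(G))$ is an equivariant Morita equivalence between $M_0$ and $\C$; compare \cite[Proposition 1.10]{P2}.

The map $M\to M_0$ satisfies the assumptions of Lemma~\ref{L:smooth}. For (a), the triangle inequality shows that a product of $n$ factors has norm at most $n^{\nu+1}t2^{1-n}$. For (b), multiply the kernels by cut-off functions of $\dist(x,y)$. Hence $M\cong\C$ in $\kkG$.

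Let $\bE:=\Cont_0(G,E)$, graded by the parity of the degree, with $G$ acting by left translation only. Let $p$ be the projection of $E$ onto $E^0$. The operators $d,h,p$ act pointwise on $\bE$ and are equivariant, so we are in the setting of Subsection~\ref{SS:index}. The formulas
$$
(a\xi)(x):=\int_Ga(x,y)\pi(x^{-1}y)\xi(y)\,\mathrm dy,\qquad(\hat\rho_i(f)\xi)(x):=\rho_i(x^{-1}f)\xi(x)
$$
define continuous equivariant homomorphisms from $M$ and $\mathcal A$ to $\mL$. The action of $M$ commutes with $d$, $p$ and $\hat\rho_0$, and $\hat\rho_i(1)=1-p$.

\begin{lemma}\label{L:compact}
For $a\in M$ and $f,f'\in\mathcal A$, the operators $a[d,\hat\rho_1(f)]$, $a[\hat\rho_0(f'),\hat\rho_1(f)]$ and $[\hat\rho_1(f),a]$ are compact.
\end{lemma}

\begin{proof}
We may assume $a\in\Cont_c(G\times G)$. Each operator has a kernel of the form $a(x,y)\pi(x^{-1}y)K(x,y)$, where $K$ is norm continuous with approximable values. For the third operator,
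$$K(x,y)=\pi(y^{-1}x)\rho_1(x^{-1}f)\pi(y^{-1}x)^{-1}-\rho_1(y^{-1}f).
$$
Since $\pi$ is strongly continuous, the whole kernel is norm continuous. It is therefore a uniform limit, with supports in a fixed compact set, of finite sums of kernels $b(x)b'(y)T$ with $b,b'\in\Cont_c(G)$ and $T$ of rank one. Such kernels define compact operators on $\bE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
Put $D:=M\otimes\mathcal A\otimes\mathcal A$. By Lemma~\ref{L:compact}, the equivariant bounded linear map
$$
\beta\colon D\to\mL,\qquad a\otimes f\otimes f'\mapsto a\,\hat\rho_0(f)\hat\rho_1(f'),
$$
is multiplicative modulo $\mK$. So $\mD_2:=\{(z,T)\in D\oplus\mL:T-\beta(z)\in\mK\}$ is a $G$-Banach algebra. Let $\mD_1\subseteq\mD_2$ be the preimage of $M\otimes1\otimes\mathcal A$. We obtain two semi-split extensions
$$
\mK\xrightarrow{\ i_1\ }\mD_1\xrightarrow{\ q\ }M\otimes\mathcal A,\qquad\mK\xrightarrow{\ i_2\ }\mD_2\longrightarrow D.
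$$
The homomorphism $s\colon M\to\mD_1$, $a\mapsto(a\otimes1\otimes1,\ a(1-p))$, has two properties.

First, $s$ has a left inverse in $\kkG$. Indeed, $(z,T)\mapsto T$ maps $\mD_1$ to $\mB$ by Lemma~\ref{L:compact}. The homomorphisms $a\mapsto a(1-p)$ and $a\mapsto ap$ from $M$ to $\mB$ are orthogonal. Their sum takes values in $\mB_0$, and the second takes values in $\mK$. By Lemma~\ref{L:index},
$$
\chi\circ[a\mapsto a(1-p)]=-\str\circ[a\mapsto ap].
$$
As $p\bE=\Cont_0(G)$, the right-hand side is the negative of the isomorphism $M\to M_0\cong\C$.

Secondly, the composition $M\to\mD_1\to\mD_2$ factors through the homomorphism
$$
M\otimes\mathcal A\to\mD_2,\qquad a\otimes f\mapsto(a\otimes f\otimes1,\ a\hat\rho_0(f)).
$$

Now let $u\circ\alpha=0$. Since $\mathcal A\to\Cont(Y)$ is invertible, the unit $u'\colon\C\to\mathcal A$ also satisfies $u'\circ\alpha=0$. Let $D'$ be $M\otimes\mathcal A$ or $\Sigma D$. As $\mathcal A$ is commutative, multiplication in the last tensor factor is a homomorphism $\mathcal A\otimes D'\to D'$, and it is left inverse to $u'\otimes1$. Hence $\alpha_{D'}=0$. By \eqref{E:central}, we get $x\circ\alpha_M=0$ for every morphism $x$ out of $M$ that factors through $D'$.

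In particular $qs\alpha_M=0$, so $s\alpha_M=i_1t$ for some $t\in\kkG(M,\mK)$. The second property of $s$ gives $i_2t=0$. By exactness, $t$ factors through $\Sigma D$, and so $t\alpha_M=0$. Thus $s\alpha_M^2=0$. By the first property, $\alpha_M^2=0$. Since $M\cong\C$, equation \eqref{E:central} gives $\alpha^2=0$.
\end{proof}

\section{The Green-Julg theorem}\label{S:GJ}

In this section, $G$ embeds coarsely into Hilbert space.

\subsection{The identity $\gamma=1$}

We use three known results.
\begin{enumerate}
\item There is a compact Hausdorff $G$-space $\Omega$ such that $\Omega\rtimes G$ has a continuous proper conditionally negative type function (Deprez and Li \cite{DL}; see \cite{STY} for discrete groups).
\item If $Y$ is a metrisable compact $G$-space and $Y\rtimes G$ has such a function, then $\Cont(Y)$ is a retract in $\KK^G$ of a separable proper $G$-C$^*$-algebra (Tu \cite{Tu}).
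\item If $P$ is a separable proper $G$-C$^*$-algebra, then $\KK^G(P,\cdot)$ inverts every morphism whose restrictions to all compact subgroups are invertible (Meyer and Nest \cite{MN}).
\end{enumerate}

\begin{proposition}\label{P:retract}
There are a separable $G$-$\Cont_0(X)$-C$^*$-algebra $P$ and classes $a\in\kkG(\C,P)$ and $b\in\kkG(P,\C)$ with $b\circ a=1$.
\end{proposition}

\begin{proof}
Take $\Omega$ and a function $\psi$ on $\Omega\rtimes G$ as in the first result. The functions $\psi(\cdot,g)$ and their translates generate a separable unital C$^*$-algebra. Passing to its spectrum, we may assume that $\Omega$ is metrisable. Let $Y$ be the space of probability measures on $\Omega$. Then $(\mu,g)\mapsto\int\psi(\omega,g)\,\mathrm d\mu(\omega)$ is continuous, proper and of conditionally negative type on $Y\rtimes G$. So $\Cont(Y)$ is a retract of a proper algebra $P$. By universality of $X$, this $P$ is a $G$-$\Cont_0(X)$-algebra.

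Every compact subgroup of $G$ fixes a point of $Y$, and $Y$ contracts linearly to that point. So $u\colon\C\to\Cont(Y)$ is invertible over all compact subgroups. The third result passes to retracts of $P$, and hence there is $r\in\KK^G(\Cont(Y),\C)$ with $u\circ r=1$.

Put $\gamma:=r\circ u$. Then $1-\gamma$ is idempotent and $u\circ(1-\gamma)=0$. By Theorem~\ref{T:convex}, its image in $\kkG(\C,\C)$ is zero. Therefore $\C\cong\Cont(Y)$ in $\kkG$, and $\C$ is a retract of $P$.
\end{proof}

\subsection{Comparison with the $\Cont_0(X)$-linear theory}

\begin{theorem}\label{T:ff}
For all $G$-Banach algebras $A$ and $B$, the functor $\sigma:=\Cont_0(X)\otimes\cdot$ induces an isomorphism
$$
\kkG(A,B)\ \cong\ \RkkG\big(X;\ \Cont_0(X)\otimes A,\ \Cont_0(X)\otimes B\big).
$$
\end{theorem}

The proof uses the homotopy between the two projections $X\times X\to X$, as is usual in Kasparov theory; compare \cite{KS,MN}. This homotopy need not act on the projective tensor product, so we carry it out after mapping to the injective one.

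\begin{proof}
Abbreviate $\Cont:=\Cont_0(X)$, and take $P,a,b$ from Proposition~\ref{P:retract}. For a $G$-$\Cont$-Banach algebra $Q$, the universal property extends $T_Q:=Q\otimes_\Cont\cdot$ to a functor from $\RkkG(X;\cdot,\cdot)$ to $\kkG$, and $T_Q\circ\sigma=Q\otimes\cdot$. For a morphism $x\colon\sigma A\to\sigma B$ put
$$
\Psi(x):=(b\otimes1_B)\circ T_P(x)\circ(a\otimes1_A).
$$
Then $\Psi(\sigma y)=(b\otimes1)(1_P\otimes y)(a\otimes1)=y$. It remains to show that $\sigma\Psi(x)=x$.

Suppose that $Q$ has two commuting $G$-$\Cont$-structures, called inner and outer. If we form $T_Q$ with the inner one, the outer one makes $T_Q$ an endofunctor of $\RkkG(X;\cdot,\cdot)$. On $\Cont\otimes P$ and on $\Cont_0(X,P)$, take the outer structure from the first variable. The subscript $1$ means that the inner structure is the same, and the subscript $2$ means that it comes from $P$. Then
\begin{equation}\label{E:sigmaPsi}
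\sigma\Psi(x)=\sigma(b\otimes1_B)\circ T_{(\Cont\otimes P)_2}(x)\circ\sigma(a\otimes1_A).
\end{equation}

We claim that the subscript $2$ in \eqref{E:sigmaPsi} can be replaced by $1$. The canonical homomorphism $\theta_D\colon\Cont\otimes D\to\Cont_0(X,D)$ is natural in the $G$-Banach algebra $D$, and $\theta_\C$ is the identity. Naturality with respect to $b$ shows that $\sigma(b\otimes1_B)$ factors through $\theta_P\otimes1_B$. Naturality with respect to $x$ gives
$$
(\theta_P\otimes1_B)\circ T_{(\Cont\otimes P)_i}(x)=T_{\Cont_0(X,P)_i}(x)\circ(\theta_P\otimes1_A),\qquad i=1,2.
$$
So it suffices to show that $T_{\Cont_0(X,P)_i}(x)$ does not depend on $i$.

Choose a $G$-homotopy $X\times X\times[0,1]\to X$ between the two projections. It defines an inner structure on the C$^*$-algebra $Q:=\Cont_0(X\times[0,1],P)$. Evaluation at $0$ and at $1$ gives natural transformations from $T_Q$ to $T_{\Cont_0(X,P)_1}$ and to $T_{\Cont_0(X,P)_2}$. On the object $\sigma A$, both are maps $Q\otimes A\to\Cont_0(X,P)\otimes A$. For the outer structure they are homotopic to each other and are homotopy equivalences. The same holds on $\sigma B$. This proves the claim.

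Finally, $T_{(\Cont\otimes D)_1}(x)\colon\sigma(D\otimes A)\to\sigma(D\otimes B)$ is defined for every $G$-Banach algebra $D$. It is natural in $D$, and it equals $x$ for $D=\C$. Naturality with respect to $a$ turns \eqref{E:sigmaPsi} into $\sigma\Psi(x)=\sigma(ba\otimes1_B)\circ x=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GJ}]
The space $X/G$ is $\sigma$-compact. So Paravicini's theorem for proper actions \cite[Section 5.2]{P2} gives a natural isomorphism\footnote{The map $K_A^<$ in the proof of the first unit-co-unit equation there is in general only densely defined. One replaces its domain by the closure of its graph, as is done there for the second equation. The statement is not affected.}
$$
\RkkG\big(X;\ \Cont_0(X)\otimes_{\Cont_0(X/G)}A',\ B'\big)\cong\Rkk\big(X/G;\ A',\ \Leb^1(G,B')\big)
$$
for $\Cont_0(X/G)$-Banach algebras $A'$ and $G$-$\Cont_0(X)$-Banach algebras $B'$. Take $A'=\Cont_0(X/G)\otimes A$ and $B'=\Cont_0(X)\otimes B$. By Theorem~\ref{T:ff}, the left-hand side is then $\kkG(A_\tau,B)$. This is the first isomorphism.

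If $X/G$ is compact, then $\Rkk(X/G;\Cont(X/G)\otimes A,D)\cong\kk(A,D)$ for every $\Cont(X/G)$-Banach algebra $D$, by \cite[Theorem 5.1]{P2}. This gives the second isomorphism.
\end{proof}

\begin{remark}\label{R:open}
The coarse embedding was used only to find a metrisable compact convex $G$-space $Y$ for which $\Cont(Y)$ is a $\KK^G$-retract of a proper algebra. Theorems~\ref{T:GJ} and~\ref{T:ff} hold whenever such a space exists. We leave open whether they hold for every second countable locally compact group.
\end{remark}

\section{Poincar\'e duality}

The duality in \cite[Section 6]{P2} is conditional on the existence of certain classes with values in a projective tensor product; see Remark~6.3 there. Theorem~\ref{T:GJ} avoids these classes and identifies the dual of $\ell^1(G,\Cont_0(X))$ as $\ell^1(G)$ itself.

\begin{proof}[Proof of Corollary~\ref{C:PD}]
For discrete $G$, the dual Green-Julg theorem \cite[Section 3.2]{P2} says that $\kk(\ell^1(G,D),B)\cong\kkG(D,B_\tau)$ for every $G$-Banach algebra $D$. Taking $D=A_\tau$ and applying Theorem~\ref{T:GJ}, we get
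$$
\kk(A\otimes\ell^1(G),B)\cong\kkG(A_\tau,B_\tau)\cong\kk\big(A,\ \ell^1(G,\Cont_0(X)\otimes B_\tau)\big).
$$
The last algebra is $B\otimes\ell^1(G,\Cont_0(X))$.
\end{proof}

Since $\kk(\C,\cdot)$ is K-theory \cite{P1}, the case $A=B=\C$ computes the K-homology of the group algebra:
$$
\kk(\ell^1(G),\C)\cong\mathrm K_0\big(\ell^1(G,\Cont_0(X))\big).
$$

\end{document}
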